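\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\comp}{\mathtt{c}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{Two-Generator Solvable Groups Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harrison-Trainor and Ho used small cancellation theory to show that every finitely generated structure is effectively bi-interpretable, in a uniform way, with a finitely generated group in which five constants have been named.

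We show that the group can be taken to have two generators and to be solvable of derived length at most four, and that two constants suffice. None of these three numbers can be lowered. More generally, we determine exactly which varieties defined by outer commutator laws have this universality property.
\end{abstract}

\section{Introduction}

A class of structures is universal if an arbitrary structure can be coded into one of its members without changing its computability-theoretic behaviour. Hirschfeldt, Khoussainov, Shore, and Slinko \cite{HKSS} gave such codings for several algebraic classes. The notion was later made precise using effective bi-interpretations \cite{Mon} or, equivalently, computable functors \cite{HTMMM}. For groups, very little non-commutativity is needed: 2-step nilpotent groups are universal once finitely many constants are named \cite{HKSS}.

Harrison-Trainor and Ho \cite{HTH} considered codings which preserve finite generation. They proved that finitely generated groups, with five named constants, are universal among finitely generated structures, and that the constants cannot all be omitted. Their groups are small cancellation groups, and their generating sets grow with that of the structure being coded. This leaves open how close to abelian the groups can be. Metabelian groups will not do, as only countably many of them are finitely generated \cite{Hall54}, but that argument stops working at derived length three. We find the exact threshold, together with the least numbers of generators and of constants.

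\begin{theorem}\label{thm:main}
The class of two-generator solvable groups of derived length at most four is universal among finitely generated structures, after naming two constants.

This is optimal. There is a computable finitely generated structure which is not effectively bi-interpretable with any finitely generated group with at most one named constant, nor with any finitely generated solvable group of derived length at most three with any finite number of named constants.
\end{theorem}

Our upper and lower bounds also meet for every variety defined by outer commutator laws. These are the laws, such as those for nilpotency and solvability, obtained by nesting commutators in distinct variables.

\begin{theorem}\label{thm:varieties}
Let $\mf{V}$ be a variety of groups defined by outer commutator laws. The following are equivalent:
\begin{enumerate}
\item The finitely generated groups in $\mf{V}$ are universal among finitely generated structures, after naming finitely many constants.
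\item The two-generator groups in $\mf{V}$ are universal among finitely generated structures, after naming two constants.
\item $\mf{V}$ contains every group $G$ with $[G''',G]=1$.
\item $\mf{V}$ contains a group which is not abelian-by-metanilpotent.
\end{enumerate}
\end{theorem}

We code a structure as a module over $\Z\wr\Z$, in which the base group writes instructions on a tape for an automaton to carry out. A module on its own has too many automorphisms, and this is ultimately why derived length three fails. A central extension supplies an inner product, and the structure is then recovered from the vectors of length one.

The use of modules over $\Z\wr\Z$, and of central extensions of that group, to build complicated solvable groups goes back to P.~Hall \cite{Hall54,Hall59}; see \cite{IM} for a recent instance. Recovering a bilinear map from commutators is the idea, due to Mal'cev, behind the nilpotent groups of \cite{HKSS}. As in \cite{HTH}, our lower bounds come from automorphism groups.

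Section \ref{sec:background} fixes definitions. The construction is in Section \ref{sec:construction} and the lower bounds are in Section \ref{sec:lower}. In Section \ref{sec:applications} we prove Theorem \ref{thm:varieties} and give an application to quasi Scott sentences.

\section{Background on Interpretations and Commutators}\label{sec:background}

\subsection{Interpretations and Universality}

All structures are countable and non-empty, and all languages are computable. A relation on finite tuples is $\Sigma^\comp_1$ if it is defined, uniformly in the lengths of the tuples and without parameters, by a computable disjunction of existential formulas. It is $\Delta^\comp_1$ if its complement is $\Sigma^\comp_1$ as well. As usual, natural numbers can be coded by lengths of tuples.

An \emph{effective interpretation} of $\mc{A}$ in $\mc{B}$ presents $\mc{A}$ as a quotient of a set of finite tuples from $\mc{B}$, where the set, the equivalence relation, and the relations and graphs of functions of $\mc{A}$ are uniformly $\Delta^\comp_1$ in $\mc{B}$. Given interpretations in both directions, each structure interprets a copy of itself. The interpretations form an \emph{effective bi-interpretation} if, in each structure, the resulting map from this copy to the structure is $\Delta^\comp_1$. Effectively bi-interpretable structures have isomorphic automorphism groups \cite{HTMM}.

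\begin{definition}[\cite{HTH}]
A class $\mf{C}$ of finitely generated structures is \emph{universal among finitely generated structures, after naming $n$ constants}, if for each language $\mc{L}$ there are fixed formulas by which every finitely generated $\mc{L}$-structure is effectively bi-interpretable with some $(\mc{C},c_1,\ldots,c_n)$, $\mc{C}\in\mf{C}$.
\end{definition}

\subsection{Commutators}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The lower central series of $G$ is $G=\gamma_1G\geq\gamma_2G\geq\cdots$. A group $G$ is \emph{metanilpotent} if $\gamma_c\gamma_dG$ is trivial for some $c,d$, and \emph{abelian-by-metanilpotent} if $\gamma_c\gamma_dG$ is abelian for some $c,d$. Groups of derived length at most three are abelian-by-metanilpotent. Modules are right modules.

We will twice use the following standard construction. Let $\Gamma$ be a group with a central element $z$ of infinite order. Let $N$ be a $\Gamma/\la z\ra$-module, and let $\beta\colon N\times N\to\Z$ be an invariant bilinear form. Then $\Gamma\times N$ is a group, denoted $\Gamma\ltimes_\beta N$, under
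\[ (g,m)(g',m')=\bigl(gg'z^{\beta(mg',m')},\; mg'+m'\bigr). \]
Identify $g\in\Gamma$ with $(g,0)$, and put $\hat m=(1,m)$. The element $z$ remains central, the quotient by $\la z\ra$ is the semidirect product $(\Gamma/\la z\ra)\ltimes N$, and
\begin{equation}\label{eq:twist}
\hat m^{\,g}=\widehat{mg},\qquad \hat m\hat n=z^{\beta(m,n)}\,\widehat{m+n},\qquad [\hat m,\hat n]=z^{\beta(m,n)-\beta(n,m)}.
\end{equation}

\section{Solvable Groups Are Universal for Finitely Generated Structures}\label{sec:construction}

The first half of Theorem \ref{thm:main} follows from the next statement, which keeps all the additional features of \cite[Theorem 3.1]{HTH}.

\begin{theorem}\label{thm:extra}
Let $\mc{L}$ be a language. To every $\mc{L}$-structure $\mc{A}$ one can effectively assign a group $G=G(\mc{A})$ with $[G''',G]=1$, and elements $a,s\in G$, so that $\mc{A}$ and $(G,a,s)$ are effectively bi-interpretable. In addition:
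\begin{enumerate}
\item The same formulas give the bi-interpretation for every $\mc{A}$.
\item A fixed finitary quantifier-free formula defines the automorphism orbit of $(a,s)$.
\item If $\mc{A}$ is finitely generated, then $G$ is generated by two elements. Otherwise $G$ is not finitely generated.
\end{enumerate}
\end{theorem}

The two constants are not the two generators: naming generators would make the group rigid.

\subsection{Reduction to Unary Functions}

Let $A^+$ be the set of non-empty finite tuples from $\mc{A}$, and let $o$ be a new point. Effectively list the following operations on $A^+\cup\{o\}$ as $h_0,h_1,\ldots$:
\begin{itemize}
\item for each $n\geq1$ and each non-empty tuple $\bar\tau$ of terms in $n$ variables, the map sending $\bar\alpha\in A^n$ to $\bar\tau(\bar\alpha)$ and everything else to $o$;
\item for each $n\geq 1$ and each atomic formula in $n$ variables, the map fixing those $\bar\alpha\in A^n$ which satisfy it and sending everything else to $o$.
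\end{itemize}
Let $X=(A^+\times\omega)\cup\{o\}$, and identify $\bar\alpha$ with $(\bar\alpha,0)$. Give $X$ four unary functions, each fixing $o$:
\[ f_1(\bar\alpha,i)=(\bar\alpha,i+1),\quad f_2(\bar\alpha,i)=h_i(\bar\alpha),\quad f_3(\bar\alpha,i)=\bar\alpha,\quad f_4(\bar\alpha,i)=o. \]
Then $h_i=f_2f_1^i$ on $A^+\cup\{o\}$. So a tuple generating $\mc{A}$ is a single element generating $X$. Conversely, if finitely many elements generate $X$, then the entries of their tuples generate $\mc{A}$.

\subsection{Construction}

Let $Q=\Z\wr\Z=B\rtimes\la t\ra$, where $B$ is free abelian on the elements $a_k=a^{t^k}$, $k\in\Z$. In the group ring put $x_k=a_k-1$, so that $x_kt=tx_{k+1}$. We build two $Q$-modules. The first, $M$, codes $X$. The second, $P$, does not depend on $X$ and will let us recognize $a$ and $t$.

\medskip\noindent\emph{The tape.}
Let $I=\{0,1,2,3,4,11\}$, and let $f_0$ and $f_{11}$ be the identity map of $X$. A \emph{configuration} is a triple $(\xi,n,p)$, where $\xi\in X$, $n\in\Z$, and $p$ is a finite partial function from $\{n,n+1,\ldots\}$ to $I$. Think of an automaton in state $\xi$ at cell $n$, with instructions $p$ written ahead of it. Cell $k$ is \emph{blank} if $k\geq n$ and $k\notin\dom p$. When $n\in\dom p$ we make the identification
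\[ (\xi,n,p)\sim\bigl(f_{p(n)}(\xi),\;n+1,\;p|_{\{n+1,n+2,\ldots\}}\bigr). \]
This rule is deterministic and terminates. So each equivalence class $[\xi,n,p]$ contains exactly one \emph{reduced} configuration, meaning one in which cell $n$ is blank. The set of blank cells depends only on the class.

Let $T$ be the free abelian group on the classes. For $k\in\Z$ and $i\in I$, define
\[ [\xi,n,p]\,x_{12k+i}=\begin{cases}[\xi,n,p\cup\{k\mapsto i\}]&\text{if cell $k$ is blank,}\\ 0&\text{otherwise.}\end{cases} \]
This respects $\sim$. Operators which write in different cells commute, and the product of two which write in the same cell is zero. Hence, with $J=I+12\Z$, the $a_j=1+x_j$ for $j\in J$ act as commuting automorphisms. Let $t^{12}$ move the automaton and its instructions one cell to the right. Then $x_jt^{12}=t^{12}x_{j+12}$, so $T$ is a module for
\[ H=\la a_j: j\in J\ra\rtimes\la t^{12}\ra\leq Q. \]
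Identify $\xi\in X$ with $[\xi,0,\emptyset]$, and let $U\leq T$ be the span of $X$. We have
\begin{equation}\label{eq:tape}
\xi x_i=f_i(\xi)t^{12}\quad(i\in I),\qquad \xi x_{11}x_{12}=\xi t^{24},\qquad \xi x_{-11}=0.
\end{equation}

\medskip\noindent\emph{The module $M$ and its form.}
Let $M=T\otimes_{\Z H}\Z Q$, and let $C=\la a_j:j\notin J\ra$. Then
\[ M=\bigoplus_{j=0}^{11}M_0t^{-j},\qquad\text{where }M_0=\bigoplus_{c\in C}Tc\cong T\otimes_\Z\Z C. \]
So $M$ is free abelian and $M_0$ is a free $\Z C$-module. Each summand is invariant under $B$ and $t^{12}$, and $a_k$ acts on $M_0t^{-j}$ as $a_{k+j}$ acts on $M_0$.

Let $\la\cdot,\cdot\ra$ be the inner product on $T$ for which the classes are orthonormal. The module $M$ is the direct sum of the subgroups $Tg$, one for each coset $Hg$. Define a bilinear form on $M$ by
\[ \beta(\tau g,\;\tau't^6g)=\la\tau,\tau'\ra\qquad(\tau,\tau'\in T,\ g\in Q), \]
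and by zero on pairs of summands not of the form $(Tg,Tt^6g)$. Such a pair determines $g$ up to left multiplication by $H\cap H^{t^6}$. As $J+6$ is the complement of $J$, this intersection is $\la t^{12}\ra$, which preserves the inner product. So $\beta$ is well defined and $Q$-invariant.

Comparing exponents of $t$ modulo $12$ shows that $\beta$ vanishes on $M_0\times M_0$. For $u\in U$, taking $g=1$ and $g=t^6$ gives
\begin{equation}\label{eq:norm}
\beta(u,ut^6)=\la u,u\ra,\qquad \beta(ut^6,u)=\la u,ut^{-12}\ra=0.
\end{equation}

\medskip\noindent\emph{The module $P$.}
The Laurent polynomial ring $R=\mathbb{F}_3B$ is a unique factorization domain. Let $F$ be its field of fractions, and let $\sigma$ be the automorphism $a_k\mapsto a_{k+1}$ of $F$. Make $F$ into a $Q$-module by letting $B$ act by multiplication and setting $mt=\sigma(m)x_0$. Write $v$ for the element $1\in F$, and let $P$ be the submodule which it generates. Then
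\begin{equation}\label{eq:v}
vt^{n+1}=vt^nx_n\qquad(n\in\Z),
\end{equation}
so $P$ is the union of the chain of free rank one $R$-modules $(vt^n)R$.

Let $\ell\colon F^\times\to\Z$ be the homomorphism which is $0$ on units of $R$ and $1$ on irreducibles. Then $\ell(mt)=\ell(m)+1$. It follows that the stabilizer of $v$ in $Q$ lies in $B$, and so is trivial.

\medskip\noindent\emph{The group.}
Let $\beta_0$ be the $t$-invariant form on $B$ with $\beta_0(a_i,a_j)=1$ if $j=i+1$ and $0$ otherwise. Then $W=(\la t\ra\times\la z\ra)\ltimes_{\beta_0}B$ is a central extension of $Q$ by $\la z\ra\cong\Z$. We keep the names $a_k$ and $a=a_0$ for the elements $\hat a_k$ of $W$, so that
\[ [a,a_1]=z,\qquad [a,a_k]=1\quad(k\geq2). \]
Put $N=M\oplus P$, extend $\beta$ by zero whenever either argument is in $P$, and define
\[ G=W\ltimes_\beta N,\qquad s_\xi=t\cdot\widehat{(\xi t^{-11}+v)}\quad(\xi\in X),\qquad s=s_o. \]
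The quotient $G/\la z\ra=Q\ltimes N$ has derived length at most three, so $[G''',G]=1$.

We will show that $X$ is definable in $G$ (Lemma \ref{lem:define}), that two elements suffice both as generators and as constants (Lemma \ref{lem:generate}), and that the orbit of the constants is definable (Lemma \ref{lem:orbit}).

\subsection{Recovering the Structure}

\begin{lemma}\label{lem:fixed}
An element $m\in N$ satisfies $mx_{11}x_{12}=mt^{24}$ if and only if $m\in U$.
\end{lemma}
\begin{proof}
Elements of $U$ are solutions by \eqref{eq:tape}. For the converse we may treat $P$ and the summands $M_0t^{-j}$ separately. A non-zero solution in $P$ would give $\ell(m)+2=\ell(m)+24$. For $m_0\in M_0$, the element $m_0t^{-j}$ is a solution exactly when $m_0=m_0\theta$, where
\[ \theta=x_{j+11}x_{j+12}t^{-24}. \]

If $1\leq j\leq4$, then $x_{j+11}$ and $x_{j+12}$ both write in cell $1$, so $m_0=0$.

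If $5\leq j\leq11$, choose $l\in\{j+11,j+12\}$ outside $J$. For every $k\geq1$ we have $\theta^k\in(\Z B)t^{-24k}x_{l-24k}$, and so $m_0=m_0\theta^k\in M_0x_{l-24k}$. Now $M_0$ is free over $\Z C$, and a non-zero element of $\Z C$ is divisible by only finitely many of the $x_i$. Thus $m_0=0$.

Finally let $j=0$. Then $\theta^k$ writes an identity instruction in each of the cells $0,\ldots,2k-1$ and shifts $2k$ cells to the left. Consider its effect on a basis element $[\xi,n,p]c$ of $M_0$, with $(\xi,n,p)$ reduced. If some non-negative cell is not blank, the result is $0$ for large $k$. Otherwise $n\leq0$. If $n<0$, the result is a basis element whose first blank cell is $n-2k$. If $n=0$, then $p=\emptyset$ and the result is $\xi c^{t^{-24k}}$.

So for large $k$, each basis element in the finite support of $m_0$ either lies in $X$ and is fixed, or is sent to zero, or is sent to a basis element outside that support. Since $m_0=m_0\theta^k$, the support is contained in $X$.
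\end{proof}

\begin{lemma}\label{lem:define}
The set $\hat X=\{\hat\xi:\xi\in X\}$ consists of the solutions $g\in G$ of
\begin{equation}\label{eq:define}
[g,\hat v]=1,\quad [[g,a_{11}],a_{12}]=g^{t^{24}},\quad [g,g^{t^6}]=[a,a_1],\quad [g,a_4]=\hat o^{\,t^{12}}.
\end{equation}
The solutions of the first three equations are the elements $\widehat{\pm\xi}$ with $\xi\in X$. Moreover, $\widehat{f_i(\xi)}=[\hat\xi,a_i]^{t^{-12}}$ for $i\in I$.
\end{lemma}
\begin{proof}
By \eqref{eq:twist}, the conjugation action of $G$ on $\hat P$ factors through $Q$. Since $v$ has trivial stabilizer, the first equation says that $g=z^r\hat m$ for some $r\in\Z$ and $m\in N$. By Lemma \ref{lem:fixed}, the second then holds modulo $\la z\ra$ exactly when $m\in U$.

As $\beta$ vanishes on $M_0\times M_0$, we have $[z^r\hat m,a_k]=\widehat{mx_k}$ for all $m\in M_0$ and all $k$. So the second equation holds exactly when $m\in U$ and $r=0$. By \eqref{eq:twist} and \eqref{eq:norm}, the third now says that $\la m,m\ra=1$, that is, $m=\pm\xi$ for some $\xi\in X$. Since $\xi x_4=ot^{12}$, the fourth selects the positive sign. The formula for $f_i$ follows from \eqref{eq:tape}.
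\end{proof}

\begin{lemma}\label{lem:generate}
For each $\xi\in X$ we have $\la a,s_\xi\ra=\la a,t,\hat v,\hat\xi\ra$.
\end{lemma}
\begin{proof}
First work in $Q\ltimes N$, and let $D$ be the image of $\la a,s_\xi\ra$. As $D$ maps onto $Q$, the intersection $D\cap N$ is a submodule. Put $w=\xi t^{-11}+v$. Then $a^{s_\xi}=a_1\widehat{(-wx_1)}$, so $[a^{s_\xi},a]=\widehat{-wx_0x_1}$. By \eqref{eq:tape} and \eqref{eq:v}, $D\cap N$ therefore contains
\[ wx_0x_1=\xi x_{11}x_{12}t^{-11}+vt^2=\xi t^{13}+vt^2, \]
and also
\[ (\xi t^{13}+vt^2)x_2=\xi x_{-11}t^{13}+vt^3=vt^3. \]
Hence it contains $v$, $\xi$ and $w$, and so $t\in D$. This proves the lemma modulo $\la z\ra$. Both subgroups of $G$ then contain $a$ and an element of $t\la z\ra$, so both contain $z=[a,a^t]$.
\end{proof}

The construction of $G$ can be applied to any non-empty substructure $Y$ of $X$, using only configurations with state in $Y$. It gives a subgroup $G_Y\leq G$ with $G_Y\cap\hat X=\hat Y$. The group $G_{\{o\}}$ does not depend on $\mc{A}$. So, by Lemma \ref{lem:generate}, \emph{the elements $t$, $\hat v$ and $\hat o$ are given by fixed words in $a,s$, and $s$ is given by a fixed word in $a,t,\hat v,\hat o$.}

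\subsection{The Orbit of the Constants}

Put $b_k=a_ka_{k+6}$.

\begin{lemma}\label{lem:regular}
The element $b_0-1$ acts injectively on $N$, and $b_2-1$ acts injectively on $N/N(b_0-1)$.
\end{lemma}
\begin{proof}
On $P$ this holds because $P$ is the union of a chain of free $R$-modules, and $b_0-1$ and $b_2-1$ are non-zero and coprime in $R$.

On $M_0t^{-j}$, the elements $b_0,b_2$ act as $b_j,b_{j+2}$ do on $M_0$. Exactly one of $k$ and $k+6$ lies in $J$, so $b_j=hy$ and $b_{j+2}=h'y'$, where $h,h'\in H\cap B$ and $y,y'$ are distinct free generators of $C$. Write $M_0=E[y^{\pm1},y'^{\pm1}]$, where $E$ is $T$ with the remaining generators of $C$ adjoined. As $h$ and $h'$ act as automorphisms of $E$, each element of $M_0$ is uniquely a Laurent polynomial in $b_j$ and $b_{j+2}$ with coefficients in $E$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:orbit}
The orbit of $(a,s)$ is defined by a finitary quantifier-free formula which does not depend on $\mc{A}$.
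\end{lemma}
\begin{proof}
By the remark following Lemma \ref{lem:generate}, it suffices to define the orbit of $(a,t,\hat v,\hat o)$. Consider the following conditions on $(a',t',v',o')$, where $a'_k=(a')^{t'^k}$:
\begin{enumerate}[label=(\alph*)]
\item $[a',a'_k]=1$ for $2\leq k\leq9$;
\item $v'^3=1$, $\;[v',a']=(v')^{t'}$, and $(v')^{a'}\neq(v')^{a'_2}$;
\item $g=o'$ satisfies \eqref{eq:define} with $a',t',v',o'$ in place of $a,t,\hat v,\hat o$.
\end{enumerate}
They hold of $(a,t,\hat v,\hat o)$. Given any solution, we move it to this one by a sequence of automorphisms.

\medskip\noindent\emph{Step 1: the images in $Q$.}
Since $Q$, $M$ and $\la z\ra$ are torsion-free, (b) gives $v'=\hat m$ with $0\neq m\in P$. Let $b,q\in Q$ be the images of $a',t'$. By (a) and (b), $[b,q^2]$ is a non-trivial element of $B$ which commutes with $b$. A non-trivial shift fixes no non-trivial element of $B$, so $b\in B$. Also $b\neq1$. Write $q=t^dc$ with $c\in B$. Then (b) gives the equation
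\begin{equation}\label{eq:factor}
m\cdot(b-1)=\sigma^d(m)\cdot(vt^d)\cdot c
\end{equation}
in $F$. Applying $\ell$, we get $d=\ell(b-1)\geq1$. So $vt^d=x_0\cdots x_{d-1}$.

For each residue class modulo $d$, the sum of the $x_k$-adic valuations over all $k$ in that class is a $\sigma^d$-invariant homomorphism on $F^\times$. Applying it to \eqref{eq:factor} shows that the class contains some $k$ for which $x_k$ divides $b-1$. But $x_k$ divides $b-1$ only if $b$ is a power of $a_k$, as we see by setting $a_k=1$. This can happen for only one $k$. So $d=1$, and since $\ell(b-1)=1$, we have $b=a_k^{\pm1}$.

Order $B$ by declaring an element positive if its non-zero exponent of highest index is positive. Taking leading terms gives a homomorphism $F^\times\to\{\pm1\}\times B$ which commutes with $\sigma$. By \eqref{eq:factor}, the leading coefficient of $b-1$ is $1$. As $1\neq-1$ in $\mathbb{F}_3$, we get $b=a_k$.

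After conjugating our tuple by a power of $t$, we may assume that $b=a$. Then \eqref{eq:factor} reads $m=\sigma(m)c$. If $\mu\in B$ is the leading monomial of $m$, then $c=\sigma(\mu)^{-1}\mu$, so $q=tc=t^\mu$. After a further conjugation, $(b,q)=(a,t)$. Now $m=\sigma(m)$, so $m$ is a constant, and $m=\pm v$.

\medskip\noindent\emph{Step 2: the images in $Q\ltimes N$.}
Work modulo $\la z\ra$, and put $b'_k=a'_ka'_{k+6}$. By (a), $b'_0$ commutes with $a'$, $b'_2$ and $b'_3$. Write $b'_0=b_0\hat m_0$ and $b'_2=b_2\hat m_2$ with $m_0,m_2\in N$. That these commute means that
\[ m_0(b_2-1)=m_2(b_0-1). \]
By Lemma \ref{lem:regular}, $m_0=n(b_0-1)$ for some $n\in N$. After conjugating by $\hat n$, which does not move $v'$, we have $b'_0=b_0$.

By Lemma \ref{lem:regular} again, the centralizer of $b_0$ is contained in $Q$. Hence $a'=a$, $b'_2=b_2$ and $b'_3=b_3$. Write $t'=t\hat n_1$. From $b_2^{t'}=b_3$ we get $n_1(b_3-1)=0$. As $b_3$ is conjugate to $b_0$, it follows that $n_1=0$.

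\medskip\noindent\emph{Step 3: the group $G$.}
We now have $a'=az^i$ and $t'=tz^j$. Since $Q/Q'$ is free abelian on $a$ and $t$, there is a homomorphism $\chi\colon G\to Q\to\Z$ with $\chi(a)=-i$ and $\chi(t)=-j$. Applying the automorphism $g\mapsto gz^{\chi(g)}$, we get $a'=a$ and $t'=t$.

Changing the sign of either summand of $M\oplus P$ preserves $\beta$, and so gives an automorphism of $G$ fixing $W$ pointwise. We may therefore assume that $v'=\hat v$. By (c) and Lemma \ref{lem:define}, $o'=\widehat{\pm\xi}$ for some $\xi\in X$, and we may assume that the sign is positive. The last equation of (c) then says that $ot^{12}=\xi t^{12}$, so $o'=\hat o$.
\end{proof}

It remains to assemble the bi-interpretation.

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Part (2) is Lemma \ref{lem:orbit}. For (3), note that $X$ generates the module $M$, so $G$ is generated by $a$, $t$, $\hat v$ and $\hat X$. If $\mc{A}$ is finitely generated, then some $\xi$ generates $X$. By the formula for $f_i$ in Lemma \ref{lem:define} and by Lemma \ref{lem:generate}, $G=\la a,s_\xi\ra$. Conversely, $G$ is the directed union of the $G_Y$ with $Y$ finitely generated. If $G$ is finitely generated, then $G=G_Y$ for such a $Y$. So $X=Y$, and $\mc{A}$ is finitely generated.

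We interpret $(G,a,s)$ in $\mc{A}$ as follows. A \emph{name} is a group word in the symbols $a,t,\hat v,\hat o$ and $\widehat{(\bar\alpha,i)}$. It is coded by a natural number together with a tuple from $\mc{A}$. From a name we can compute its value in $W\times(M\oplus P)$, writing the component in $M$ in terms of reduced configurations. Indeed, $W$ and $P$ are fixed computable objects, and to compute the action on $M$ and the form $\beta$ we need only apply the $f_i$ and test equality in $X$. If we represent elements of $\mc{A}$ by terms in the given tuple, this requires the truth values of finitely many atomic formulas about that tuple. So the relation of having the same value is $\Delta^\comp_1$ on names. Multiplication is concatenation, and $a$ and $s$ have fixed names.

In the other direction, $t$, $\hat v$ and $\hat o$ are fixed words in $a,s$. So by Lemma \ref{lem:define}, the structure $(X,f_1,\ldots,f_4)$ is quantifier-free definable in $(G,a,s)$. Within $X$, the set $A^+$ consists of the fixed points of $f_3$ other than $o$, and $h_i=f_2f_1^i$. The identity operation in $n$ variables picks out $A^n$, and the coordinate projections $A^n\to A^1$ are among the $h_i$. Take $A^1$ as the domain of the interpretation. An atomic formula holds of $\alpha_1,\ldots,\alpha_n$ exactly when some element of $A^n$ with these projections is fixed by the corresponding $h_i$. It fails exactly when some such element is sent to $o$. So the relations and functions of $\mc{A}$ are uniformly $\Delta^\comp_1$.

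Finally, consider the two composite maps. In $\mc{A}$, a name for an element of the interpreted copy of $\mc{A}$ is sent to the unique $\alpha$ such that it has the same value as $\widehat{(\alpha,0)}$. This is $\Delta^\comp_1$. In $(G,a,s)$, a name with entries in the copy of $\mc{A}$ is sent to its value. To find this value we locate each tuple $\bar\alpha$ by its projections, apply $f_1^i$, and multiply out the word. Thus the map has $\Sigma^\comp_1$ graph and $\Delta^\comp_1$ domain, and so is $\Delta^\comp_1$. None of these formulas depends on $\mc{A}$, which gives (1).
\end{proof}

\section{Classes of Groups That Are Not Universal}\label{sec:lower}

Let $S$ be the group of even permutations of $\omega$ with finite support. It is an infinite simple group which is not finitely generated. Let $\mc{A}_S$ be the set $S$ with a unary function for each right translation. This is a computable structure, generated by one element, and $\Aut(\mc{A}_S)\cong S$. Since bi-interpretations preserve automorphism groups, the following theorem shows that $\mc{A}_S$ witnesses the second half of Theorem \ref{thm:main}. It also rules out one generator, as cyclic groups are abelian.

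\begin{theorem}\label{thm:lower}
Let $G$ be a finitely generated group and $\bar c$ a tuple from $G$ with $\Aut(G,\bar c)\cong S$. Then $G$ is not abelian-by-metanilpotent, and $\bar c$ has at least two entries.
\end{theorem}

\begin{lemma}\label{lem:trivial}
Every action of $S$ by automorphisms on a finitely generated metanilpotent group $\Gamma$ is trivial.
\end{lemma}
\begin{proof}
Choose $d$ such that $K=\gamma_d\Gamma$ is nilpotent. By a theorem of Hall \cite{Hall59}, finitely generated abelian-by-nilpotent groups are residually finite. This applies to $\Gamma/K'$, whose characteristic subgroups of finite index therefore intersect trivially. As $S$ has no non-trivial finite quotient, it acts trivially on $\Gamma/K'$.

In particular $S$ acts trivially on $K/K'$, and hence on each $\gamma_iK/\gamma_{i+1}K$. The automorphisms of a group which are trivial both on and modulo a given abelian normal subgroup commute with one another. Since $S$ is perfect, induction on $i$ shows that it acts trivially on every $\Gamma/\gamma_iK$, and so on $\Gamma$.
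\end{proof}

The next lemma is in the spirit of work of Davis and Occhipinti \cite{DO}, who used group algebras to determine which finite alternating groups are unit groups of rings.

\begin{lemma}\label{lem:units}
If $L$ is an ideal of an associative ring with identity, then the group of units lying in $1+L$ is not isomorphic to $S$.
\end{lemma}
\begin{proof}
Suppose that it is, and identify it with $S$. Let $p\in\{5,7\}$, let $r\in S$ be a $p$-cycle, and put $c_k=r^k+r^{-k}$. The element $u=c_1-1$ lies in $1+L$, and direct calculation gives
\[ u(c_2-1)=1\quad\text{if }p=5,\qquad u(1+c_1-c_3)=1\quad\text{if }p=7. \]
So $u\in S$.

By its form, $u$ commutes with every element of $S$ which conjugates $r$ to $r^{\pm1}$. These include all even permutations with support disjoint from that of $r$, so the support of $u$ is contained in that of $r$. They include $r$, so $u$ is a power of $r$. They also include an element inverting $r$, since parity can be corrected away from the support. As $p$ is odd, $u=1$.

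Thus $r+r^{-1}=2$, so $(r-1)^2=0$ and $1=r^p=1+p(r-1)$. The set $\{g\in S:p(g-1)=0\}$ is a normal subgroup of $S$ containing $r$, and so is all of $S$. Since this holds for both $p=5$ and $p=7$, every $g\in S$ equals $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $V=\gamma_k\gamma_dG$ is abelian. Let $L$ be the abelian group, under pointwise operations, of maps $\delta\colon G\to V$ which are trivial on the entries of $\bar c$ and satisfy
\[ \delta(gh)=\delta(g)^h\,\delta(h). \]
The maps $\varphi_\delta\colon g\mapsto g\delta(g)$, for $\delta\in L$, are exactly the endomorphisms of $G$ which fix $\bar c$ and induce the identity on $G/V$.

Since $V$ is abelian, the restriction of any $\varepsilon\in L$ to $V$ is a homomorphism. It commutes with conjugation, because for $y\in V$,
\[ \varepsilon(g^{-1}yg)=\varepsilon(g^{-1})^g\,\varepsilon(y)^g\,\varepsilon(g)=\varepsilon(y)^g. \]
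Hence $L$, written additively, is an associative ring under composition, possibly without identity. Moreover $\varphi_\varepsilon\circ\varphi_\delta=\varphi_{\varepsilon+\delta+\varepsilon\delta}$. So the $\varphi_\delta$ form a monoid isomorphic to the multiplicative monoid $1+L$ in the ring $\Z\oplus L$ obtained by adjoining an identity.

The subgroup $V$ is characteristic, and by Lemma \ref{lem:trivial}, $\Aut(G,\bar c)$ acts trivially on $G/V$. So $\Aut(G,\bar c)$ is contained in this monoid, and is therefore its group of units. This contradicts Lemma \ref{lem:units}.

Now suppose that $\bar c$ is a single element $c$; taking $c=1$ covers the empty tuple. Conjugation by $c$ is a central element of $\Aut(G,c)\cong S$, and so is trivial. Hence every inner automorphism fixes $c$. The inner automorphisms then form a finitely generated normal subgroup of $S$, which must be trivial. So $G$ is abelian, contradicting the first part.
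\end{proof}

\section{Varieties and Quasi Scott Sentences}\label{sec:applications}

\subsection{Outer Commutator Laws}

A variable is an \emph{outer commutator word} of height $0$. If $u$ and $u'$ are outer commutator words in disjoint variables, then so is $w=[u,u']$. Its height is the larger of the heights of $u$ and $u'$ if these differ, and is one more than their common height otherwise. The verbal subgroups satisfy $w(G)=[u(G),u'(G)]$.

\begin{lemma}\label{lem:height}
Let $w$ be an outer commutator word of height $h$.
\begin{enumerate}
\item For every group $G$, $w(G)$ is contained in the $h$th derived subgroup of $G$.
\item If $h\leq2$, there are $c,d$ such that $\gamma_c\gamma_dG\leq w(G)$ for every group $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate by induction. For (2), a word of height at most $1$ is built by commuting with one variable at a time, so its verbal subgroup is a term of the lower central series. If $h=2$, then up to order $w=[u,u']$, where $u$ has height at most $2$ and $u'$ has height at most $1$. By induction on length, there are $c,d$ with $u(G)\geq\gamma_c\gamma_dG$ and $u'(G)\geq\gamma_dG$. Then $w(G)\geq\gamma_{c+1}\gamma_dG$.
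\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:varieties}]
Theorem \ref{thm:extra} gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial, and Theorem \ref{thm:lower} gives (1)$\Rightarrow$(4).

Assume (4), and let $w=1$ be one of the defining laws. As $\mf{V}$ is non-trivial, $w$ has the form $[u,u']$. If both $u$ and $u'$ had height at most $2$, then by Lemma \ref{lem:height}(2) there would be $c,d$ with $\gamma_c\gamma_dG\leq u(G)\cap u'(G)$ for all $G$. This subgroup would be abelian for every $G\in\mf{V}$, contrary to (4). So one of them has height at least $3$, and $w(G)\leq[G''',G]$ for every group $G$. This proves (3).
\end{proof}

\subsection{Quasi Scott Sentences}

A \emph{quasi Scott sentence} for a finitely generated structure is an $\mc{L}_{\omega_1\omega}$ sentence which characterizes it among finitely generated structures. In \cite[Section 5]{HTH}, examples concerning the complexity of such sentences are built as unary structures and then transferred to groups. The transfer uses only three facts about the coding: it is a uniform effective bi-interpretation defined on all $\mc{L}$-structures, the orbit of the constants is quantifier-free definable, and finite generation is preserved in both directions. Theorem \ref{thm:extra} provides all three, so those arguments give the following.

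\begin{corollary}
Among the two-generator solvable groups of derived length at most four, there is one with no d-$\Sigma^0_2$ quasi Scott sentence. There is another which has a d-$\Sigma^0_2$ quasi Scott sentence but no d-$\Sigma^0_2$ Scott sentence.
\end{corollary}

Our construction relies on the positivity of an integer inner product, and Theorem \ref{thm:varieties} does not cover laws which bound the exponents of verbal subgroups. We leave the general case open.

\begin{question}
For which varieties of solvable groups are the finitely generated members universal among finitely generated structures, after naming finitely many constants?
\end{question}

\end{document}
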